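\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Prb}[1]{\mathrm{Pr}\bigl[\,#1\,\bigr]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[On the degrees of hyperbolic random graphs]{On the degrees of random graphs on spaces of negative curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random graph of Krioukov et al., in which $N$ random points of a hyperbolic disc are joined with probabilities
that depend on their distances and on an inverse temperature $\beta$. Fountoulakis proved that for $\beta>1$ the degree of a vertex
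converges to a mixed Poisson distribution with a power-law tail. We give a short proof of this theorem. It rests on an inequality for the
hyperbolic distance that holds for every pair of points of the disc, so that no radii and no angles need separate treatment.
The same inequality yields his results for $\beta\leq 1$. His law of large numbers and the asymptotic independence of the degrees
follow with no further geometry. We also show that the power law holds with vanishing relative error for all degrees $1\ll k\ll N$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs on random points of a metric space, with edges governed by distances, go back to Gilbert~\cite{Gilbert}. Their Euclidean
theory is the subject of Penrose's book~\cite{Penrose}. In 2010, Krioukov et al.~\cite{Krioukov} placed the points on the hyperbolic
plane and argued heuristically that the degrees then obey a power law. This was proved by Gugelmann, Panagiotou and Peter~\cite{GPP}
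at zero temperature and by Fountoulakis~\cite{F12} (see also~\cite{F15}) at positive temperature.
The purpose of this paper is to give a short and self-contained proof of the main theorem of~\cite{F12}.

\subsection{The binomial model on a hyperbolic disc}

Fix $\zeta,\alpha,\beta>0$. For $N\geq 2$, define $R$ by $N=e^{\zeta R/2}$. We sample $N$ independent points, labelled $1,\ldots,N$,
from the disc of radius $R$ about the origin of the hyperbolic plane of curvature $-\zeta^2$. A point $u$ has a uniformly distributed
angle and, independently, a radius $r_u\in[0,R]$ with density
$$\rho(r)=\frac{\alpha\sinh\alpha r}{\cosh\alpha R-1}.$$
Its \emph{type} is $t_u=R-r_u$. Given the points, the pairs $\{u,v\}$ become edges independently, with probabilities
$$p_{u,v}=g\bigl(e^{\zeta(d(u,v)-R)/2}\bigr),\qquad g(x)=\frac{1}{1+x^\beta},$$
where $d$ is the hyperbolic distance. This is the \emph{binomial model} $\G(N;\zeta,\alpha,\beta)$. Replacing $g$ by the indicator
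of $[0,1]$ gives the \emph{disc model}. As in the theorems of~\cite{F12}, we assume throughout that $0<\zeta/\alpha<2$, that is,
$$\tau:=2\alpha/\zeta>1.$$

\subsection{Results}

Let $D_u$ be the degree of vertex $u$. For a distribution function $F$ on $(0,\infty)$, let $\MP(F)$ be a mixed Poisson
variable: $\Prb{\MP(F)=k}=\int e^{-t}t^k/k!\,dF(t)$. The main theorem concerns the \emph{cold regime} $\beta>1$.

\begin{theorem}[{\cite[Theorem 1.1]{F12}}]\label{thm:Main}
Let $\beta>1$ and
$$K=\frac{4\alpha}{2\alpha-\zeta}\cdot\frac{1}{\beta\sin(\pi/\beta)}.$$
Let $F(t)=1-(K/t)^\tau$ for $t\geq K$ and $F(t)=0$ otherwise. Then $D_u\stackrel{d}{\rightarrow}\MP(F)$ as $N\to\infty$, and
$$\Prb{\MP(F)=k}=(1+o(1))\,\tau K^\tau k^{-(\tau+1)}\quad\mbox{as }k\to\infty.$$
In particular, $\Prb{D_u=k}=\tau K^\tau k^{-(\tau+1)}+o(1)$ as $k,N\to\infty$.
\end{theorem}

The next three theorems are the companion results of~\cite{F12}, which we also reprove. Let $N_k$ count the vertices of degree $k$.

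\begin{theorem}\label{thm:LLN}
If $\beta>1$, then $N_k/N\to\Prb{\MP(F)=k}$ in probability, for every fixed $k\geq0$.
\end{theorem}

\begin{theorem}\label{thm:Critical}
Let $\beta=1$. Given $t_u$, the degree $D_u$ has distribution $\Bin(N-1,q)$, where, uniformly for $t_u\leq\zeta R/(2\alpha)$,
$$q=(1+o(1))\,\frac1\pi\,\frac{2\alpha\zeta}{2\alpha-\zeta}\,(R-t_u)\,\frac{e^{\zeta t_u/2}}{N}.$$
\end{theorem}

\begin{theorem}\label{thm:Hot}
Let $\beta<1$. Given $t_u$, the degree $D_u$ has distribution $\Bin(N-1,q)$, where, uniformly for $t_u\leq\zeta R/(2\alpha)$,
$$q=(1+o(1))\,\frac{1}{\sqrt\pi}\,\frac{2\alpha}{2\alpha-\beta\zeta}\,
\frac{\Gamma\left(\frac{1-\beta}{2}\right)}{\Gamma\left(1-\frac\beta2\right)}\left(\frac{e^{\zeta t_u/2}}{N}\right)^{\beta}.$$
\end{theorem}

Since $\Bin(n,q)$ increases stochastically with $q$, these give the stochastic bounds stated in~\cite{F12}.
Finally, the additive error in the last assertion of Theorem~\ref{thm:Main} may exceed the main term.
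A short additional argument turns it into a relative error, which goes beyond~\cite{F12}.

\begin{theorem}\label{thm:Growing}
If $\beta>1$, $k=k(N)\to\infty$ and $k=o(N)$, then
$$\Prb{D_u=k}=(1+o(1))\,\tau K^\tau k^{-(\tau+1)}.$$
\end{theorem}

\subsection{The present proof vs earlier proofs}

Given the position of $u$, its degree is binomial, so the task is to find the asymptotics of one edge probability. This plan,
the change of variables and the calculation of the tail of $\MP(F)$ come from~\cite{Krioukov,F12}. The difficulty is that the
usual approximation $d(u,v)\approx r_u+r_v+\frac2\zeta\log\sin(\theta/2)$ fails when the relative angle $\theta$ or one of the radii
is small. In~\cite{F12} this is overcome by discarding large types, expanding the distance above a threshold angle, and
estimating the angular integral on three ranges and the radial integral on two, with slowly varying cut-offs.

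A second route is now available. Bringmann, Keusch and Lengler~\cite{BKL} showed that, up to constant factors, $p_{u,v}$ is the edge
probability of a geometric inhomogeneous random graph. Komj\'athy and Lodewijks~\cite[Section 9]{KL} determined its limit
on growing windows of weights and rescaled angles. Van der Hofstad, van der Hoorn and Maitra~\cite{HHM} proved local convergence
for a class of spatial graphs that includes the cold regime, and deduced a mixed Poisson limit for the degrees.
This gives much more than the degrees, but it requires convergence of point processes and a path-counting argument in addition
to the geometric estimates.

Here the approximation is replaced by a two-sided inequality without exceptions (Lemma~\ref{lem:Dist}). It is read off from the classical
half-angle form of the law of cosines. Its two sides have the same limit, and its lower side supplies an integrable majorant.
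Hence the edge probability is found by one application of dominated convergence, with no truncation and no splitting of integrals.
For Theorem~\ref{thm:LLN}, the Efron--Stein inequality replaces the analysis of ``vital areas'' in~\cite{F12}.
The closest results to Theorem~\ref{thm:Growing} that we know of concern the disc model, where the number of vertices of a growing degree
is determined in~\cite{GPP} and~\cite[Theorem 1.5]{FHMS}.

\subsection{Outline}

Section~\ref{sec:prelim} and the part of Section~\ref{sec:degree} up to the end of Subsection~\ref{sec:cold} contain the whole proof of
Theorem~\ref{thm:Main}. Theorems~\ref{thm:Critical} and~\ref{thm:Hot} are proved in Subsection~\ref{sec:hot},
Theorem~\ref{thm:LLN} in Section~\ref{sec:corr}, and Theorem~\ref{thm:Growing} in Section~\ref{sec:growing}.

\section{Preliminaries}\label{sec:prelim}

The \emph{weight} of a vertex $u$ is $w_u=e^{\zeta t_u/2}=Ne^{-\zeta r_u/2}\in[1,N]$. Substituting $e^{\alpha r}=(N/y)^\tau$ in
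$\rho(r)\,dr$, we see that a weight has density
$$f_N(y)=f(y)\,\frac{1-(y/N)^{2\tau}}{(1-N^{-\tau})^2}\quad(1\leq y\leq N),\qquad\mbox{where } f(y)=\tau y^{-\tau-1}.$$
We set $f_N(y)=0$ for $y>N$. Then for every $y\geq1$,
\begin{equation}\label{eq:Density}
f_N(y)\leq4f(y)\qquad\mbox{and}\qquad f_N(y)\to f(y).
\end{equation}

For two points $u,v$ with relative angle $\theta\in[0,\pi]$, we write
$$X=e^{\zeta(d(u,v)-R)/2},\qquad A=\frac{N}{w_uw_v},\qquad\sigma=\sin(\theta/2).$$
Thus $p_{u,v}=g(X)$. The following lemma is all the geometry that Theorem~\ref{thm:Main} requires.

\begin{lemma}\label{lem:Dist}
Any two points of the disc satisfy $A\sigma\leq X\leq A\sigma+1/A$.
\end{lemma}

\begin{proof}
Put $a=\zeta(r_u+r_v)/2$, $b=\zeta|r_u-r_v|/2$ and $c=\zeta d(u,v)/2$. As $\cos\theta=1-2\sigma^2$, the hyperbolic law of cosines
$\cosh 2c=\cosh\zeta r_u\cosh\zeta r_v-\sinh\zeta r_u\sinh\zeta r_v\cos\theta$ reads
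\begin{equation}\label{eq:Cosines}
\cosh2c=\sigma^2\cosh2a+(1-\sigma^2)\cosh2b.
\end{equation}
Adding $\pm1$ and halving gives $h(c)^2=\sigma^2h(a)^2+(1-\sigma^2)h(b)^2$ for both $h=\cosh$ and $h=\sinh$. Hence
$$\sigma h(a)\leq h(c)\leq\sigma h(a)+h(b).$$
Summing over the two choices of $h$, we get $\sigma e^a\leq e^c\leq\sigma e^a+e^b$. Finally, $e^a=NA$, $e^c=NX$ and
$e^b=\max\{w_u/w_v,w_v/w_u\}\leq w_uw_v=N/A$.
\end{proof}

\section{The distribution of the degree of a vertex}\label{sec:degree}

Condition on the position of $u$, and let $w=w_u$. The other $N-1$ vertices are then adjacent to $u$ independently, each with probability
\begin{equation}\label{eq:q}
q_N(w)=\frac1\pi\int_1^N\!\!\int_0^\pi g(X)\,f_N(y)\,d\theta\,dy.
\end{equation}
Here $y$ is the weight of the other vertex, so that $A=N/(wy)$. This probability does not depend on the angle of $u$.
Therefore, given $w_u=w$, the degree $D_u$ has distribution $\Bin(N-1,q_N(w))$.

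\subsection{The cold regime $\beta>1$}\label{sec:cold}

\begin{lemma}\label{lem:Cold}
Let $\beta>1$. If $1\leq w=w(N)=o(N)$, then $Nq_N(w)/w\to K$. Moreover, $Nq_N(w)\leq2\pi Kw$ for all $N\geq 2$ and $w\in[1,N]$.
\end{lemma}

\begin{proof}
The substitution $z=A\theta/2$ in (\ref{eq:q}) gives
\begin{equation}\label{eq:Scaled}
\frac{Nq_N(w)}{w}=\frac2\pi\int_1^N\!\!\int_0^{\pi A/2}g(X)\,yf_N(y)\,dz\,dy.
\end{equation}
We extend the integrand by zero to all $y\geq1$, $z\geq0$. Since $2x/\pi\leq\sin x\leq x$ on $[0,\pi/2]$, Lemma~\ref{lem:Dist} shows that
on the whole domain of (\ref{eq:Scaled})
\begin{equation}\label{eq:Squeeze}
2z/\pi\leq A\sin(z/A)\leq X\leq z+1/A.
\end{equation}
For fixed $y$ and $z$ we have $A\to\infty$, and so $X\to z$. By (\ref{eq:Density}), the integrand tends to $g(z)\,yf(y)$.
As $g$ is decreasing, the integrand is at most $4g(2z/\pi)\,yf(y)$, which is integrable because $\beta>1$ and $\tau>1$.
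By dominated convergence, (\ref{eq:Scaled}) tends to
$$\frac2\pi\int_0^\infty\frac{dz}{1+z^\beta}\int_1^\infty yf(y)\,dy
=\frac2\pi\cdot\frac{\pi}{\beta\sin(\pi/\beta)}\cdot\frac{\tau}{\tau-1}=K.$$
Integrating the majorant instead gives the upper bound $2\pi K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We have
\begin{equation}\label{eq:Mixture}
\Prb{D_u=k}=\int_1^N\Prb{\Bin(N-1,q_N(w))=k}\,f_N(w)\,dw.
\end{equation}
For fixed $w$, Lemma~\ref{lem:Cold} gives $(N-1)q_N(w)\to Kw$, so this binomial distribution tends to the Poisson distribution with mean
$Kw$. The integrand is at most $4f(w)$. Dominated convergence and the substitution $t=Kw$ yield
$$\Prb{D_u=k}\to\int_1^\infty e^{-Kw}\frac{(Kw)^k}{k!}f(w)\,dw
=\frac{\tau K^\tau}{k!}\int_K^\infty e^{-t}t^{k-\tau-1}\,dt=\Prb{\MP(F)=k}.$$
For $k\geq\tau+1$, the last integral differs from $\Gamma(k-\tau)$ by at most $K^{k-\tau}=o(\Gamma(k-\tau))$. Since
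$\Gamma(k-\tau)/k!=(1+o(1))k^{-\tau-1}$, this proves the power law for $\MP(F)$. The last assertion follows, because by
Scheff\'e's lemma the convergence of $\Prb{D_u=k}$ is uniform in $k$.
\end{proof}

\subsection{The critical and the hot regime $\beta\leq1$}\label{sec:hot}

Put $M=N/w=e^{\zeta(R-t_u)/2}$, so that $A=M/y$. If $t_u\leq\zeta R/(2\alpha)$, then $M\geq N^{1-1/\tau}$. To obtain uniform
estimates, it therefore suffices to consider an arbitrary sequence $w=w(N)$ with $M\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:Critical}]
Here $g(x)=1/(1+x)$, so $g(x)-g(x')\leq\min\{x'-x,\,1/x-1/x'\}$ whenever $0<x\leq x'$. Also,
$1/\sin x-1/x\leq(x^3/6)/(2x^2/\pi)<1$ on $(0,\pi/2]$. Thus Lemma~\ref{lem:Dist} gives
$$g(A\theta/2)-1/A\leq g(A\theta/2+1/A)\leq g(X)\leq g(A\sigma)\leq g(A\theta/2)+1/A.$$
Averaging over $\theta$ and using $M/y\leq1+\pi A/2\leq3M$, we obtain, with absolute implied constants,
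$$\frac1\pi\int_0^\pi g(X)\,d\theta=\frac{2}{\pi A}\bigl(\log(1+\pi A/2)+O(1)\bigr)=\frac{2y}{\pi M}\bigl(\log M+O(1+\log y)\bigr).$$
The function $y(1+\log y)f(y)$ is integrable. So by (\ref{eq:Density}) and (\ref{eq:q}),
$$q_N(w)=(1+o(1))\,\frac2\pi\,\frac{\tau}{\tau-1}\,\frac{\log M}{M},$$
which is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hot}]
Lemma~\ref{lem:Dist} says that $\sigma/y\leq X/M\leq\sigma/y+y/M^2$. Hence $M^\beta g(X)=(M^{-\beta}+(X/M)^\beta)^{-1}$ is at most
$(y/\sigma)^\beta$, and it tends to this value for fixed $y$ and $\theta>0$. Since $\beta<1<\tau$, dominated convergence in (\ref{eq:q}) gives
\[
M^\beta q_N(w)\to\int_1^\infty y^\beta f(y)\,dy\cdot\frac1\pi\int_0^\pi\frac{d\theta}{\sin^\beta(\theta/2)}
=\frac{\tau}{\tau-\beta}\cdot\frac{\Gamma\left(\frac{1-\beta}{2}\right)}{\sqrt\pi\,\Gamma\left(1-\frac\beta2\right)}.\qedhere
\]
\end{proof}

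\section{Concentration and asymptotic correlations of degrees}\label{sec:corr}

In~\cite{F12}, Theorem~\ref{thm:LLN} is deduced from the following result.

\begin{theorem}\label{thm:Corr}
Let $\beta>1$. For fixed $m\geq 2$ and $k_1,\ldots,k_m\geq0$, and distinct vertices $v_1,\ldots,v_m$,
$$\Prb{D_{v_1}=k_1,\ldots,D_{v_m}=k_m}\to\prod_{i=1}^m\Prb{\MP(F)=k_i}.$$
\end{theorem}

We prove the two theorems in the opposite order, using a standard argument for exchangeable variables (cf.~\cite{Sznitman}).
We need the Efron--Stein inequality~\cite[Theorem 3.1]{BLM}: if $S$ is a square-integrable function of independent random elements
$Z_1,\ldots,Z_N$, and $S^{(i)}$ is its value after $Z_i$ is replaced by an independent copy, then
$\Var(S)\leq\frac12\sum_i\Ex\bigl[(S-S^{(i)})^2\bigr]$.

\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Take independent uniform variables $U_{ij}\in[0,1]$ for $j<i$, independent of the points, and join $i$ to $j$ when $U_{ij}\leq p_{i,j}$.
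Let $Z_i$ consist of the position of $i$ and of $(U_{ij})_{j<i}$. Resampling $Z_i$ affects only edges at $i$, so it can change only the
degrees of $i$ and of its old and new neighbours. Hence $|N_k-N_k^{(i)}|\leq1+D_i+D_i^{(i)}$, where $D_i^{(i)}$ has the same
distribution as $D_i$. It follows that
$$\Var(N_k)\leq\tfrac32N\bigl(1+2\,\Ex[D_u^2]\bigr).$$
Fix $s$ with $1<s<\min\{2,\tau\}$. By (\ref{eq:Density}) we have $\Ex[w_u^s]=O(1)$. The second moment of $\Bin(N-1,q)$ is at most
$Nq+N^2q^2\leq Nq+N^{2-s}(Nq)^s$. So the upper bound in Lemma~\ref{lem:Cold} gives $\Ex[D_u^2]=O(N^{2-s})$, and
$\Var(N_k/N)=O(N^{1-s})=o(1)$. As $\Ex[N_k/N]=\Prb{D_u=k}$, Theorem~\ref{thm:Main} and Chebyshev's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Corr}]
The expectation of $\prod_{i=1}^m(N_{k_i}/N)$ is the probability that $m$ vertices, chosen independently and uniformly, have degrees
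$k_1,\ldots,k_m$. They are distinct with probability at least $1-m^2/N$. By symmetry, this expectation is therefore within $m^2/N$ of
$\Prb{D_{v_1}=k_1,\ldots,D_{v_m}=k_m}$. By Theorem~\ref{thm:LLN} and bounded convergence, it tends to $\prod_i\Prb{\MP(F)=k_i}$.
\end{proof}

\section{Power laws for growing degrees}\label{sec:growing}

For Theorem~\ref{thm:Growing} we change variables from $w$ to $q_N(w)$ in (\ref{eq:Mixture}). This requires a version of
Lemma~\ref{lem:Cold} for the derivative.

\begin{lemma}\label{lem:Derivative}
Let $\beta>1$. Then $q_N$ is continuously differentiable on $(1,N)$, and $Nq_N'(w)\to K$ whenever $1<w=w(N)=o(N)$.
\end{lemma}

\begin{proof}
For fixed $r_v,\theta>0$, let $\delta=\partial d(u,v)/\partial r_u$. The triangle inequality gives $|\delta|\leq1$. We have
$w\,\partial g(X)/\partial w=-Xg'(X)\delta$ and $0\leq-xg'(x)\leq\beta g(x)\leq\beta$. So we may differentiate (\ref{eq:q}) under the
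integral sign, and $q_N'$ is continuous. Substituting $z=A\theta/2$ afterwards, we find that $Nq_N'(w)$ is the right-hand side of
(\ref{eq:Scaled}) with $g(X)$ replaced by $-Xg'(X)\delta$. The majorant used there, multiplied by $\beta$, still applies.

Now differentiate (\ref{eq:Cosines}) with respect to $\zeta r_u$ and subtract the result from (\ref{eq:Cosines}). This gives
$$0\leq(1-\delta)\sinh2c\leq\cosh2c-\delta\sinh2c=\sigma^2e^{-\zeta(r_u+r_v)}+(1-\sigma^2)e^{\zeta(r_v-r_u)}\leq w^2.$$
For fixed $y$ and $z>0$ we have $e^c=NX=(1+o(1))Nz$, and so $\delta\to1$. Since $\int_0^\infty-zg'(z)\,dz=\int_0^\infty g(z)\,dz$,
dominated convergence again gives the limit $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Growing}]
Write $B(x)=\Prb{\Bin(N-1,x)=k}$ and $J=[k/(2K),2k/K]$. The limits in Lemmas~\ref{lem:Cold} and~\ref{lem:Derivative} hold along every
sequence $w=o(N)$, so they are uniform for $w=O(k)$.

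We first bound the part of (\ref{eq:Mixture}) with $w\notin J$. If $y\leq2$ and $z\leq1/2$, then $A\geq1/2$, and (\ref{eq:Squeeze}) gives
$X\leq5/2$. Restricting (\ref{eq:Scaled}) to this region, we find a constant $\gamma>0$ such that $Nq_N(w)\geq\gamma w$ for all
$w\in[1,N]$ and all large $N$. We use this bound for $w\geq2k/\gamma$ and Lemma~\ref{lem:Cold} for $w<2k/\gamma$. It follows that for large $N$ and
all $w\notin J$, the mean $\lambda=(N-1)q_N(w)$ lies outside $[2k/3,3k/2]$. By the Chernoff bound
$B(q_N(w))\leq e^{-\lambda}(e\lambda/k)^k$, this part contributes $e^{-\Omega(k)}=o(k^{-\tau-1})$.

On $J$ the function $q_N$ is increasing for large $N$, and we substitute $x=q_N(w)$. Uniformly on $J$, we have $dw=(1+o(1))(N/K)\,dx$ and
$f_N(w)=(1+o(1))\,\tau(Nx/K)^{-\tau-1}$. Thus $J$ contributes
$$(1+o(1))\,\tau K^\tau k^{-\tau-1}\int_{q_N(J)}(Nx/k)^{-\tau-1}\,NB(x)\,dx.$$
Here $NB(x)$ is the density of a beta variable $Y$ with parameters $k+1$ and $N-k$. It has mean $(k+1)/(N+1)$ and variance at most
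$(k+1)/N^2$, so $NY/k\to1$ in probability. The endpoints of the interval $(N/k)\,q_N(J)$ tend to $1/2$ and $2$. By bounded convergence,
the last integral tends to $1$.
\end{proof}

\section{Conclusions - Open Questions}

All five theorems of~\cite{F12} follow from the explicit density of the weights and from Lemma~\ref{lem:Dist}. The proofs of
Theorems~\ref{thm:Main}, \ref{thm:LLN} and~\ref{thm:Corr} apply to any non-increasing $g:[0,\infty)\to[0,1]$ with $0<\int_0^\infty g<\infty$, since
such a function is continuous almost everywhere. The constant becomes $K=\frac2\pi\frac{\tau}{\tau-1}\int_0^\infty g$.
In particular, they cover the disc model, with $K=4\alpha/(\pi(2\alpha-\zeta))$, in agreement with~\cite{GPP,FHMS}.

Theorem~\ref{thm:Growing} shows that $\Ex[N_k]\to\infty$ when $1\ll k\ll N^{1/(\tau+1)}$. In the disc model, $N_k$ is concentrated
throughout this range~\cite{FHMS}. The variance bound of Section~\ref{sec:corr} is too crude to reach that far. Is there a comparably short
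argument that does so for the binomial model?

\end{document}
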